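\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GS}{\Gamma_{\mathrm S}}
\newcommand{\GF}{\Gamma_{\mathrm F}}
\newcommand{\kS}{\kappa_{\mathrm S}}
\newcommand{\kF}{\kappa_{\mathrm F}}
\newcommand{\pS}{p_{\mathrm{Str}}}
\newcommand{\pF}{p_{\mathrm{Fuj}}}
\newcommand{\pc}{p_{\mathrm{crit}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Critical exponent and sharp lifespan estimates for the semilinear Euler-Poisson-Darboux-Tricomi equation}
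\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the lifespan of small solutions to the semilinear Euler-Poisson-Darboux-Tricomi equation with nonlinearity $|u|^p$. Solutions are global above the maximum of a shifted Strauss exponent and a shifted Fujita exponent. At and below this threshold we prove matching upper and lower bounds for the lifespan, with no sign condition on the data in the Strauss regime. The results hold for every $p>1$ if $n\leqslant 6$, and in all dimensions for a range of powers that contains $1<p\leqslant\frac{n+3}{n-1}$. Some restriction of this kind is necessary: for $p=3$ and $n\geqslant 14$ we construct smooth compactly supported data, arbitrarily small, for which there is no bounded solution on any time interval. This example applies to the classical wave equation as well.
\end{abstract}

\begin{flushleft}
\textbf{Keywords} critical exponent, lifespan, global existence, blow-up, Strauss' exponent, Tricomi equation, Euler-Poisson-Darboux equation

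\medskip
\textbf{AMS Classification (2020)} 35A01, 35B33, 35B44, 35L15, 35L71, 35Q05.
\end{flushleft}

\section{Introduction}

The subject of this paper is the Cauchy problem for the \emph{semilinear Euler-Poisson-Darboux-Tricomi equation}
\begin{align}\label{EPDT}
\begin{cases}\partial_t^2u-t^{2\ell}\Delta u+\mu t^{-1}\partial_tu+\nu^2t^{-2}u=|u|^p,&x\in\R^n,\ t>1,\\
(u,\partial_tu)(1,x)=\eps(u_0,u_1)(x),&x\in\R^n.\end{cases}
\end{align}
Throughout, $n\geqslant1$, $\ell>-1$, $\mu,\nu^2\geqslant0$, $p>1$ and $\eps>0$. The data are real and compactly supported. The behavior of small solutions is governed by $\delta\doteq(\mu-1)^2-4\nu^2$ and by
\begin{align*}
\GS&\doteq1-\ell+\tfrac{\ell+1}{p}-\tfrac{(\ell+1)n+\mu-1}{2}(p-1),&
\GF&\doteq2-\Big((\ell+1)n+\tfrac{\mu-1-\operatorname{Re}\sqrt\delta}{2}\Big)(p-1).
\end{align*}
As functions of $p>1$, they vanish at the shifted Strauss exponent $\pS=\pS(n+\frac{\mu}{\ell+1},\ell)$ and at the shifted Fujita exponent $\pF$, respectively. An exponent is set equal to $\infty$ when there is no zero. Thus $\GS$ has the sign of $\pS-p$ and $\GF$ has the sign of $\pF-p$. We put $\pc\doteq\max\{\pS,\pF\}$.

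For $\delta\geqslant0$, Palmieri \cite{Pal} proved blow-up for $p<\pc$ and for $p=\pF$. Lai, Palmieri and Takamura \cite{LPT} treated $p=\pS$. For classical solutions with nonnegative data subject to two further sign conditions, they obtained
\begin{align}\label{LPT}
T(\eps)\leqslant\exp\big(C\eps^{-p(p-1)}\big).
\end{align}
They left open the sharpness of \eqref{LPT}, its validity for weak solutions, and global existence for $p>\pc$ when $n\geqslant2$. Since then, \eqref{LPT} has been proved for energy solutions when $\delta<(\ell+1)^2n^2$ \cite{LG1}, and for weak solutions when $\delta<0$ and $\ell\leqslant0$ \cite{MNS}, in both cases under sign conditions.

Less is known about existence.
\begin{itemize}
\item For $\mu=\nu=0$, global existence in a range above $\pS$ is proved in \cite{GLS,Tat} for the wave equation and in \cite{HWY} for the Tricomi equation. For the wave equation all $p>\pS$ are covered when $n\leqslant9$, see \cite{SW}.
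\item For $\ell=\nu=0$, the conjecture that $\pc$ is critical goes back to \cite{DLR}. It is known for $n=1$ \cite{DA} and for $n=2$ (see \cite{HLY} and the account in \cite{LG2}). For $n=3$, Li and Yin \cite{LY} completed the case $\mu\geqslant\frac{14}5$ and list $\mu\in\{1\}\cup(2,\frac{14}5)$ as open. For $n\geqslant4$ there are partial results only.
\item For general parameters, global existence is known for large $\delta$, and for $\delta\leqslant0$ above other thresholds, see \cite{LG2}.
\item For the classical wave equation, \eqref{LPT} is due to \cite{TW,ZH}. The matching lower bound was proved in \cite{LS} for $n\leqslant8$ and for radial data. We know of no proof for general data when $n\geqslant9$.
\end{itemize}

Our aim is to answer the three questions of \cite{LPT} by a method that works in every dimension. We also show that global existence for \emph{all} $p>\pc$ is false in high dimensions.

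\paragraph{Notations} $B_R$ is the open ball of radius $R$ centered at $0$, and $p'=\frac p{p-1}$. Constants in $\lesssim$, $\gtrsim$ and $\approx$ (both inequalities) may depend on the parameters and on $u_0,u_1$, but not on $\eps$ or on the existence time. We write $y_\pm=\max\{\pm y,0\}$ and
$$N\doteq\tfrac{n-1}2,\qquad q_c\doteq\tfrac{2(n+1)}{n-1}\quad(q_c=\infty\text{ if }n=1),\qquad q_*\doteq\max\big\{q_c,\tfrac{(n+1)(p-1)}2\big\}.$$
Finally, $\iota\doteq1$ if $\delta=0$ and $\iota\doteq0$ otherwise.

\subsection{Main results}

\begin{definition}
Let $u_0,u_1\in L^1(\R^n)$ be supported in $B_R$. A function $u\in L^p_{\rm loc}([1,T)\times\R^n)$ is a \emph{weak solution} of \eqref{EPDT} on $[1,T)$ if it is supported in $\{|x|\leqslant R+\frac{t^{\ell+1}-1}{\ell+1}\}$ and
$$\iint u\big(\phi_{tt}-t^{2\ell}\Delta\phi-(\mu t^{-1}\phi)_t+\nu^2t^{-2}\phi\big)=\iint|u|^p\phi+\eps\int\big((u_1+\mu u_0)\phi-u_0\phi_t\big)\big|_{t=1}\dd x$$
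for all $\phi\in\mathcal C_0^\infty([1,T)\times\R^n)$. It is a \emph{strong solution} if, in addition, $u\in L^{q_*}_{\rm loc}([1,T)\times\R^n)$. The \emph{lifespan} $T(\eps)$ is the supremum of the $T$ for which a strong solution exists on $[1,T)$.
\end{definition}

Classical solutions are strong, and strong solutions are unique (Lemma \ref{unique}). The limited smoothness of $|u|^p$ enters through the condition
\begin{align}\label{H}
(p-1)\Big(\frac{n-1}{2(n+1)}-\frac kn\Big)\max\{n+1,(n-1)p\}<2,\qquad k\doteq\lceil p\rceil-1.\tag{H}
\end{align}

\begin{remark}\label{remH}
Condition \eqref{H} holds if $p>\frac n2$, if $n\leqslant6$, or if $p\leqslant\frac{n+3}{n-1}$. In the first case the middle factor is negative. In the second, by monotonicity it remains to check $(n,p)=(6,2)$ and $(6,3)$, where the left side is $\frac{40}{21}$ and $\frac57$. In the third, the left side is at most $\frac{4(n+3)}{n-1}(\frac{n-1}{2(n+1)}-\frac1n)_+<2$.

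If $\ell\geqslant0$ and $n\geqslant2$, then $\GS,\GF<0$ at $p=\frac{n+3}{n-1}$. So for $\ell\geqslant0$, in every dimension, \eqref{H} holds for all $p\leqslant\pc$ and in a right neighborhood of $\pc$.
\end{remark}

\begin{theorem}\label{main}
Assume \eqref{H}, and let $u_0,u_1\in\mathcal C_0^\infty(B_R)$ be not both zero. Then the following holds for all sufficiently small $\eps$.
\begin{itemize}
\item[\rm(i)] If $p>\pc$, then $T(\eps)=\infty$.
\item[\rm(ii)] If $\GS\geqslant0$ and $\GS>\GF$, then
$$\ln T(\eps)\approx\eps^{-p(p-1)}\quad\text{for }p=\pS,\qquad T(\eps)\approx\eps^{-\frac{p-1}{\GS}}\quad\text{for }p<\pS.$$
\item[\rm(iii)] Let $\GF\geqslant0$ and $\GF\geqslant\GS$. Set $\alpha\doteq\iota$ if $\GF>\GS$, and $\alpha\doteq\iota+\frac1p$ if $\GF=\GS$. If
\begin{align}\label{sign}
\delta\geqslant0\qquad\text{and}\qquad\int_{\R^n}\Big(u_1+\tfrac{\mu-1+\sqrt\delta}2u_0\Big)\dd x>0,
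\end{align}
then
$$\ln T(\eps)\approx\eps^{-\frac{p-1}{1+\alpha p}}\quad\text{for }p=\pF,\qquad T(\eps)\approx\big(\eps|\ln\eps|^\alpha\big)^{-\frac{p-1}{\GF}}\quad\text{for }p<\pF.$$
The lower bounds do not require \eqref{sign}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{weak}
Let $1<p\leqslant\pc$, and let $u_0,u_1\in L^1(\R^n)$ be supported in $B_R$ and satisfy \eqref{sign}. Then, for small $\eps$, the upper bounds in {\rm(ii)} and {\rm(iii)} hold for the existence time of every weak solution. Condition \eqref{H} is not needed.
\end{theorem}

\begin{theorem}\label{counter}
Let $p\geqslant3$ be an odd integer and $n>2p+5+\frac4{p-1}$, for instance $p=3$ and $n\geqslant14$. For any $\ell,\mu,\nu^2$ there exist $u_0,u_1\in\mathcal C_0^\infty(\R^n)$ such that, for every $\eps>0$ and every $T>1$, problem \eqref{EPDT} has no strong solution on $[1,T)$.
\end{theorem}

\begin{remark}
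Let $p=\pS$ satisfy \eqref{H}. By Theorem \ref{main}, the bound \eqref{LPT} is sharp when $\pS>\pF$, for all nontrivial data and either sign of $\delta$. This includes the classical wave equation in all dimensions $n\geqslant2$. Under \eqref{sign}, the bound is not sharp when $\pS\leqslant\pF$. For instance, if $\pS=\pF$ and $\delta>0$, then $\ln T(\eps)\approx\eps^{-(p-1)/2}$. This was found in \cite{IKTW} for $n=\mu=p=2$ and $\ell=\nu=0$. Note also that case (iii) can occur with $\delta\leqslant0$ only if $n=1$ and $p\leqslant2$.
\end{remark}

\begin{remark}
For $\ell=\mu=\nu=0$, Theorem \ref{counter} shows that Strauss' conjecture, read as a statement about all $p>\pS$, fails for strong solutions when $n\geqslant14$. Ill-posedness caused by the roughness of a power nonlinearity is known for Schr\"odinger and heat equations, see \cite{PT}. A different high-dimensional blow-up, for wave systems with smooth nonlinearity, is constructed in \cite{Tao}.
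\end{remark}

The existence proof uses the hyperboloidal foliation and dispersive estimates on hyperbolic space, as in Tataru \cite{Tat}, together with Klainerman's vector fields \cite{Kla} and a representation formula of Yagdjian's type \cite{Yag}. The main new step is an estimate between dyadic shells which has no logarithmic loss and gains from the extra integrability given by the vector fields (Sections \ref{secrep} and \ref{seclin}). It reduces the problem to an inequality for one scalar sequence (Section \ref{secexist}). In Section \ref{secupper} we derive a reverse inequality with the test functions of \cite{MP,YZ} and their superpositions, in the spirit of \cite{ZH,WY,ISW,MNS}. Theorem \ref{counter} is proved in Section \ref{seccounter}.

\section{Preliminary results}

\subsection{Reduction to a wave equation with a potential}

Define $v$ by $v(t^{\ell+1},(\ell+1)x)=(\ell+1)^{-\frac2{p-1}}t^{\frac{\mu+\ell}2}u(t,x)$. From now on $t,x,R,T$ refer to the new variables. Problem \eqref{EPDT} becomes
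\begin{align}\label{red}
Pv\doteq\partial_t^2v-\Delta v+\big(\tfrac14-\rho^2\big)t^{-2}v=t^{-\kappa}|v|^p,\qquad(v,\partial_tv)(1)=\eps(v_0,v_1),
\end{align}
where $\rho\doteq\frac{\sqrt\delta}{2(\ell+1)}$ is nonnegative or purely imaginary, and $\kappa\doteq\frac{4\ell+(\mu+\ell)(p-1)}{2(\ell+1)}$. The map $(u_0,u_1)\mapsto(v_0,v_1)$ is a linear bijection, and the integral condition in \eqref{sign} reads $\int(v_1+(\rho-\frac12)v_0)\dd x>0$. Solutions are supported in $\mathcal C\doteq\{t\geqslant1,\ |x|\leqslant R+t-1\}$ and satisfy
\begin{align}\label{wf}
\iint vP\phi=\iint t^{-\kappa}|v|^p\phi+\eps\mathcal D(\phi),\qquad\mathcal D(\phi)\doteq\int(v_1\phi-v_0\phi_t)\big|_{t=1}\dd x.
\end{align}
Set $m\doteq\kappa+N(p-1)$, $\beta\doteq\frac n2-\operatorname{Re}\rho$ and $\omega\doteq\frac1p-\beta$. A direct computation gives
$$\kS\doteq\tfrac{\GS}{\ell+1}=1+\tfrac1p-m,\qquad\kF\doteq\tfrac{\GF}{\ell+1}=\kS+(p-1)\omega.$$
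In particular $\GS>\GF$ if and only if $\omega<0$. For $L\geqslant1$ let $S(L)\doteq1$ if $p>\pc$, and otherwise
$$S(L)\doteq\begin{cases}L^{1/p},&\omega<0,\ \kS=0,\\ e^{\kS L},&\omega<0,\ \kS>0,\end{cases}\qquad
S(L)\doteq\begin{cases}L^{1+\alpha p},&\omega\geqslant0,\ \kF=0,\\ e^{\kF L}L^{\alpha(p-1)},&\omega\geqslant0,\ \kF>0.\end{cases}$$
All the lifespan estimates of Theorem \ref{main} can be written as $\eps^{p-1}S(\ln T)\approx1$. We shall also use
$$\Lambda(z)\doteq1\quad\text{if }\omega<0,\qquad\Lambda(z)\doteq e^{\omega z}(1+z_+)^\alpha\quad\text{if }\omega\geqslant0,$$
where $\alpha=\iota$ for $\omega>0$ and $\alpha=\iota+\frac1p$ for $\omega=0$.

\subsection{Uniqueness and a comparison argument of Kato type}

\begin{lemma}\label{unique}
Two $L^{q_*}_{\rm loc}$ solutions of \eqref{red} in a backward light cone coincide there if they have the same data on its base.
\end{lemma}

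\begin{proof}
The difference solves $\Box w=Uw$ with zero data and $U\in L^{(n+1)/2}_{\rm loc}$. Strichartz' estimate $\|w\|_{L^{q_c}}\lesssim\|\Box w\|_{L^{q_c'}}$ for zero data \cite{Str} (elementary if $n=1$) holds in truncated cones by finite speed of propagation. It gives $\|w\|_{L^{q_c}}\lesssim\|U\|_{L^{(n+1)/2}}\|w\|_{L^{q_c}}$. Hence $w=0$ on successive thin time slabs.
\end{proof}

\begin{lemma}\label{kato}
Let $0<G_a\leqslant C_1$ for the integers $a\in[L_0,L_1]$, and suppose that $G_{a'}\geqslant c(a'-a)^JG_a^p$ whenever $a<a'$, where $c,J>0$. Then $(L_1-L_0)^JG_{L_0}^{p-1}\leqslant C(c,C_1,J,p)$.
\end{lemma}

\begin{proof}
Put $M_i=2^iG_{L_0}$, $a_0=L_0$ and $a_{i+1}=a_i+\lceil(2c^{-1}M_i^{1-p})^{1/J}\rceil$. By induction, $G_{a_i}\geqslant M_i$ as long as $a_i\leqslant L_1$. For these $i$ we have $M_i\leqslant C_1$, so $a_{i+1}-a_i\leqslant CM_i^{-(p-1)/J}$. Summing this geometric series up to the first $a_i>L_1$ proves the claim.
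\end{proof}

\section{Integral representation formula in hyperbolic coordinates}\label{secrep}

Let $\chi_+^z(y)=y_+^z/\Gamma(z+1)$, continued analytically in $z$. The kernel of $\sin(t|D|)/|D|$ is $\frac12\pi^{-N}\chi_+^{-N}(t^2-|x|^2)$, see \cite[Section 6.2]{Hor}. Let $\mathcal P(y)\doteq P_{\rho-1/2}(1+y)$, where $P_{\rho-1/2}$ is the Legendre function. It is smooth on $[0,\infty)$, and
$$y(y+2)\mathcal P''+2(y+1)\mathcal P'=(\rho^2-\tfrac14)\mathcal P,\qquad\mathcal P(0)=1.$$
Infinity is a regular singular point with exponents $-\frac12\pm\rho$. Hence
\begin{align}\label{leg}
|\mathcal P^{(i)}(y)|\lesssim(1+y)^{\operatorname{Re}\rho-\frac12-i}\ln^\iota(2+y),\qquad y\geqslant0,\ i\geqslant0.
\end{align}

\begin{lemma}\label{fund}
Let $Q\doteq(t-t')^2-|x-x'|^2$. For $t>t'>0$, the forward fundamental solution of $P$ is $\frac12(2\pi tt')^{-N}g\big(\frac Q{2tt'}\big)$, where
$$g\doteq\chi_+^{-N}+(\mathcal P'1_{y>0})*\chi_+^{-N}=(\mathcal P1_{y>0})*\chi_+^{-N-1}.$$
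Moreover, $g$ is smooth for $y>0$, and $|g^{(i)}(y)|\lesssim y^{-\beta-i}\ln^\iota y$ for $y\geqslant2$.
\end{lemma}

\begin{proof}
For $n=1$ and $y=\frac Q{2tt'}$ one computes $t^2\Box[\mathcal P(y)]=y(y+2)\mathcal P''+2(y+1)\mathcal P'$. So $\mathcal P(y)$ solves the homogeneous equation and equals $1$ on $Q=0$, that is, it is the Riemann function (cf. \cite[Section 4]{LPT}). Take the Fourier transform in $x-x'$, with dual variable $\zeta$, and write $y_z=\frac{(t-t')^2-z^2}{2tt'}$. The fundamental solution has symbol
$$\int_0^{t-t'}\mathcal P(y_z)\cos(z|\zeta|)\dd z=\frac{\sin((t-t')|\zeta|)}{|\zeta|}+\int_0^{t-t'}\frac z{tt'}\mathcal P'(y_z)\frac{\sin(z|\zeta|)}{|\zeta|}\dd z.$$
The ordinary differential equation for the symbol depends only on $|\zeta|$, so this formula holds for all $n$. Inverting the transform and using $y_z$ as integration variable gives the first claim.

For the bound on $g^{(i)}(y)$, split $\mathcal P1_{y>0}$ by a smooth cutoff at scale $y$ into parts supported in $[0,\frac y2]$ and in $[\frac y4,\infty)$. The first contributes $O(y^{-N-1-i}\int_0^y|\mathcal P|)$. The second is estimated by rescaling, using \eqref{leg} and the homogeneity of $\chi_+^{-N-1}$. Both are $O(y^{\operatorname{Re}\rho-\frac12-N-i}\ln^\iota y)$, and $\operatorname{Re}\rho-\frac12-N=-\beta$.
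\end{proof}

We now introduce the coordinates
$$(t+R+3,x)=e^\sigma\xi,\qquad\xi=(\cosh s,\theta\sinh s)\in\mathbb H^n,\quad s\geqslant0,\ \theta\in\mathbb S^{n-1}.$$
On $\mathcal C'\doteq\{t\geqslant\frac12,\ |x|\leqslant R+t\}\supset\mathcal C$ we have $\sigma-s>1$. Also $\mathrm dt\dd x=e^{(n+1)\sigma}\mathrm d\sigma\dd\xi$ and
$$\Box v=e^{-(N+2)\sigma}(\partial_\sigma^2+H)(e^{N\sigma}v),\qquad H\doteq-\Delta_{\mathbb H^n}-N^2\geqslant0.$$
Let $Z$ denote the generators of rotations and boosts on $\mathbb H^n$, and $Z^I$ their products of length $|I|$. They commute with $H$. Let $\tilde t\geqslant\frac12$ be a smooth function of $t$ with $\tilde t=t$ for $t\geqslant1$, and put $c\doteq e^{-\sigma}\tilde t$. For $\sigma\geqslant0$ we have $c\approx e^s$ and $|Z^Ic|\lesssim c$. We write $c'$ for the value of $c$ at $(\sigma',\xi')$, and set $\tau\doteq\sigma-\sigma'$ and $d\doteq\operatorname{dist}(\xi,\xi')$. Then $Q=2e^{\sigma+\sigma'}(\cosh\tau-\cosh d)$.

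Suppose that $Pv=F$, where $F$ is supported in $\mathcal C$ and $v=0$ for $t<1$. By Lemma \ref{fund}, the functions $w=e^{N\sigma}v$ and $f=e^{(N+2)\sigma}F$ satisfy
$$w(\sigma)=(\mathcal Ef)(\sigma)\doteq\int_0^\sigma\mathcal E(\sigma,\sigma')f(\sigma')\dd\sigma',$$
where $\mathcal E(\sigma,\sigma')$ has kernel
\begin{align}\label{kerE}
\tfrac12(2\pi cc')^{-N}g\Big(\frac{\cosh\tau-\cosh d}{cc'}\Big).
\end{align}
This kernel vanishes for $d>\tau$. For $\rho=\frac12$ we have $\mathcal P=1$, so $W(\tau)\doteq\sin(\tau\sqrt H)/\sqrt H$ has kernel $\frac12(2\pi)^{-N}\chi_+^{-N}(\cosh\tau-\cosh d)$. The first expression for $g$ then gives the following identity between kernels:
\begin{align}\label{transm}
\mathcal E(\sigma,\sigma')=W(\tau)+\int_0^\tau\Phi_{\tau'}W(\tau')\dd\tau',\qquad\Phi_{\tau'}(\xi,\xi')\doteq\frac{\sinh\tau'}{cc'}\mathcal P'\Big(\frac{\cosh\tau-\cosh\tau'}{cc'}\Big).
\end{align}
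The changes of variables used here are elementary when $\chi_+^{-N}$ is replaced by $\chi_+^z$ with $\operatorname{Re}z>0$. They extend to $z=-N$ by analytic continuation, since all kernels involved are analytic in $\operatorname{Re}z>-N-1$.

\section{Linear estimates on dyadic shells}\label{seclin}

For integers $j\geqslant0$ let $\Sigma_j\doteq\{\xi\in\mathbb H^n:|s-j|<\frac23\}$, so that $|\Sigma_j|\approx e^{2Nj}$. Define
$$\|f\|_{j;k,q}\doteq e^{Nj}\sum_{|I|\leqslant k}\Big(\fint_{\Sigma_j}|Z^If|^q\Big)^{1/q}.$$
In this section $k\geqslant0$ is any integer, and
\begin{align}\label{expo}
2\leqslant q<q_c,\qquad0\leqslant\vartheta\leqslant1-\tfrac2q,\qquad\tfrac1r\doteq\tfrac1q+\vartheta,\qquad\gamma\doteq N\vartheta.
\end{align}
Note that $\gamma<1$ and $n\vartheta<2$. We write $h=h(\tau)\doteq\frac12\min\{\tau,1\}$ and $D\doteq j+j'-\tau$.

\begin{lemma}\label{free}
If $f$ is supported in $\Sigma_{j'}$ and $\tau>0$, then
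$$\|W(\tau)f\|_{j;k,q}\lesssim h^{1-n\vartheta}e^{\gamma D}\|f\|_{j';k,r}.$$
\end{lemma}

\begin{proof}
Since $Z$ commutes with $W(\tau)$, we may take $k=0$. Fix $\phi\in\mathcal C_0^\infty(-1,1)$ with integral $1$, and let $\phi_\lambda=\lambda^{-1}\phi(\cdot/\lambda)$. Put
$$W^{(l)}\doteq\int\phi_{2^{-l}h}(\tau-\tau')W(\tau')\dd\tau',\qquad W_0\doteq W^{(0)},\qquad W_l\doteq W^{(l)}-W^{(l-1)}\quad(l\geqslant1).$$
The spectral theorem gives $\|W(\tau')-W(\tau)\|_{L^2\to L^2}\leqslant|\tau'-\tau|$. Hence $W(\tau)=\sum_lW_l$, and $\|W_l\|_{L^2\to L^2}\lesssim2^{-l}h$ for $l\geqslant1$.

Up to a constant, the kernel of $W^{(l)}$ is $\langle\chi_+^{-N}(\cdot-\cosh d),\Theta\rangle$, where $\Theta(\cosh\tau')=\phi_{2^{-l}h}(\tau-\tau')/\sinh\tau'$. With $\lambda=2^{-l}h\sinh\tau$, the function $\Theta$ is supported in an interval of length $O(\lambda)$, and $|\Theta^{(i)}|\lesssim\lambda^{-1-i}$. Since $\chi_+^{-N}$ is homogeneous of degree $-N\leqslant0$, the kernel is $O(\lambda^{-N})$. Therefore
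\begin{align}\label{kerW}
|W_l(\xi,\xi')|\lesssim2^{lN}h^{1-n}e^{-N\tau}1_{\{d\leqslant\tau+h\}}.
\end{align}
We claim that, for $\xi\in\Sigma_j$,
\begin{align}\label{vol}
\big|\{\xi'\in\Sigma_{j'}:d\leqslant\tau+h\}\big|\lesssim h^ne^{2Nj'-ND}.
\end{align}
Assume the set is nonempty, so that $|j-j'|\leqslant\tau+2$. If $\tau\leqslant1$, then $e^{2Nj'-ND}\approx1$ and the set lies in a ball of radius $3h$. If $\tau>1$ and $\min\{j,j'\}=0$, then $D\leqslant2$ and \eqref{vol} is trivial. If $\tau>1$ and $j,j'\geqslant1$, the identity
$$\cosh d=\cosh(s-s')+\sinh s\sinh s'(1-\theta\cdot\theta')$$
confines $\theta'$ to a cap of radius $O(e^{-D/2})$, whose measure is $O(e^{-ND})$. This proves \eqref{vol}.

Let $A_l(q_1,q_2)$ be the norm of $W_l$ from $\|\cdot\|_{j';0,q_1}$ to $\|\cdot\|_{j;0,q_2}$. By \eqref{kerW}, \eqref{vol} and the symmetric version of \eqref{vol},
$$A_l(1,\infty)\lesssim2^{lN}h^{1-n}e^{ND},\qquad A_l(\infty,\infty)+A_l(1,1)\lesssim2^{lN}h.$$
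Moreover $A_l(2,2)\lesssim2^{-l}h$. For $l\geqslant1$ this is the $L^2$ bound above, because $\|\cdot\|_{j;0,2}\approx\|\cdot\|_{L^2(\Sigma_j)}$. For $l=0$ it follows by interpolation between $(1,1)$ and $(\infty,\infty)$.

Now apply the Riesz-Thorin theorem with weights $\frac2q$, $\vartheta$ and $1-\frac2q-\vartheta$ on $(2,2)$, $(1,\infty)$ and $(\infty,\infty)$. This gives
$$A_l(r,q)\lesssim2^{l\left(N(1-\frac2q)-\frac2q\right)}h^{1-n\vartheta}e^{\gamma D}.$$
The exponent of $2^l$ is negative because $q<q_c$, so we can sum over $l$.
\end{proof}

Define
$$\mathcal K(z)\doteq\begin{cases}e^{-\gamma z},&z\leqslant0,\\ e^{-\beta z}(1+z)^\iota,&z\geqslant0,\end{cases}\qquad\mathcal H(z)\doteq e^{z/p}\mathcal K(z).$$
Shifting $z$ by a bounded amount changes these functions by a bounded factor.

\begin{proposition}\label{lin}
If $f$ is supported in $\Sigma_{j'}$ and $0\leqslant\sigma'<\sigma$, then
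$$\|\mathcal E(\sigma,\sigma')f\|_{j;k,q}\lesssim(1+h^{1-n\vartheta})\,\mathcal K(\tau-j-j')\,\|f\|_{j';k,r}.$$
The left side vanishes unless $|j-j'|\leqslant\tau+2$.
\end{proposition}

\begin{proof}
The last assertion follows from the support of \eqref{kerE}. Let $C_0$ be a large constant.

Suppose first that $D\leqslant-C_0$. On $\Sigma_j\times\Sigma_{j'}$ we have $cc'\approx e^{j+j'}$. Also $|Z^I\cosh d|\lesssim e^{j+j'}$, since $\cosh d$ is the Minkowski product of $\xi$ and $\xi'$. So the argument $y$ of $g$ in \eqref{kerE} satisfies $y\geqslant2$, $y\approx e^{-D}$ and $|Z^Iy|\lesssim y$. By Lemma \ref{fund}, the kernel and its $Z$-derivatives are $O(e^{-N(j+j')}\mathcal K(-D))$. Hence $\|\mathcal E(\sigma,\sigma')f\|_{j;k,\infty}\lesssim\mathcal K(-D)\|f\|_{j';0,1}$, which implies the claim.

Suppose next that $D\geqslant-C_0$. We use \eqref{transm}. The term $W(\tau)$ is covered by Lemma \ref{free}. On $\Sigma_j\times\Sigma_{j'}$, the factor $\Phi_{\tau'}$ is a smooth function of the bounded variable $z=\ln(cc')-j-j'$. The argument of $\mathcal P'$ is bounded, so all $z$-derivatives of this function are $O(e^{\tau'-j-j'})$. Cutting it off in $z$ and using Fourier inversion, we obtain
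$$\Phi_{\tau'}=\int_\R a_{\tau'}(\zeta)\,c^{i\zeta}c'^{\,i\zeta}\dd\zeta,\qquad|a_{\tau'}(\zeta)|\lesssim e^{\tau'-j-j'}(1+|\zeta|)^{-2k-2}.$$
Multiplication by $c^{i\zeta}$ has norm $O((1+|\zeta|)^k)$ in all our spaces. By Lemma \ref{free}, the integral in \eqref{transm} therefore has norm at most a constant times
$$\int_0^\tau h(\tau')^{1-n\vartheta}e^{-(1-\gamma)(j+j'-\tau')}\dd\tau'\lesssim e^{-(1-\gamma)D}\lesssim\mathcal K(-D).\qedhere$$
\end{proof}

We now discretize $\sigma$. For integers $i,j\geqslant0$ write $a=i-j$ and $b=i+j$, and set
$$[w]^{k,q}_{a,b}\doteq\operatorname*{ess\,sup}_{i\leqslant\sigma<i+1}\|w(\sigma)\|_{j;k,q}.$$
For all other pairs $(a,b)$ this quantity is defined to be zero. A cell $[i,i+1)\times\Sigma_j$ which meets $\mathcal C'$ has $0\leqslant a\leqslant b$, and on it $t+R+3\approx e^b$ and $t+R+3-|x|\approx e^a$. Put
$$Y_b^k(w)\doteq\Big(\sum_ae^a\big([w]^{k,q}_{a,b}\big)^p\Big)^{1/p},\qquad F_b^k(f)\doteq e^{b/p}\sum_a[f]^{k,r}_{a,b}.$$
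Let $f$ be supported in $\mathcal C$. Decompose it with a partition of unity in $s$ subordinate to the shells $\Sigma_{j'}$, apply Proposition \ref{lin}, and integrate in $\sigma'$. The function $h^{1-n\vartheta}$ is locally integrable, we have $\tau-j-j'=a-b'+O(1)$, and only cells with $b'\leqslant b+3$ contribute. Thus
\begin{align}\label{frame}
Y_b^k(\mathcal Ef)\lesssim\Big\|\sum_{0\leqslant b'\leqslant b+3}\mathcal H(a-b')F^k_{b'}(f)\Big\|_{\ell^p(0\leqslant a\leqslant b)}.
\end{align}

\section{Iteration argument: existence and lower bounds for the lifespan}\label{secexist}

\begin{proposition}\label{exist}
Assume \eqref{H} and $v_0,v_1\in\mathcal C_0^\infty(B_R)$. There is $c_0>0$ with the following property. If $2\leqslant T\leqslant\infty$ and $\eps^{p-1}S(\ln T)\leqslant c_0$, then \eqref{red} has a strong solution on $[1,T)$. If $\omega<0$, this solution satisfies
\begin{align}\label{small}
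\int_{e^b}^{e^{b+1}}\!\!\int t^{Np-n}|v|^p\dd x\dd t\lesssim\eps^p\qquad\text{for }b\geqslant0,\ e^{b+1}\leqslant T.
\end{align}
\end{proposition}

This proves part (i) of Theorem \ref{main} and all its lower bounds.

\begin{proof}
\emph{Step 1: the exponents.} Let $k=\lceil p\rceil-1$, so that $1\leqslant k<p$. Choose $q<q_c$ close to $q_c$ with $q\neq\frac nk$, and set
$$\tfrac1{\tilde q}\doteq\big(\tfrac1q-\tfrac kn\big)_+,\qquad\vartheta\doteq\tfrac{p-1}{\tilde q}.$$
By \eqref{H}, we can arrange that \eqref{expo} holds, that $\tilde q\geqslant q_*$, and that
\begin{align}\label{gain}
\gamma<\tfrac1p.
\end{align}
Since $\frac p{\tilde q}\leqslant\frac1r\leqslant1$, we also have $\tilde q\geqslant p$.

\emph{Step 2: the nonlinearity.} In hyperbolic coordinates the nonlinear term is $\mathcal N(w)\doteq e^{(N+2-Np)\sigma}\,\tilde t^{-\kappa}|w|^p$. The boosts are $\theta_i\partial_s+\coth s\,(\nabla_\theta)_i$. So, uniformly in $j\geqslant1$, the norm $e^{-Nj}\|\cdot\|_{j;k,q}$ is equivalent to the usual $W^{k,q}$ norm on $(j-\frac23,j+\frac23)\times\mathbb S^{n-1}$. For $j=0$ it is equivalent to the $W^{k,q}$ norm on a ball. By Sobolev's embedding, this norm controls derivatives of order $i\leqslant k$ in $L^{q_i}$, where $\frac1{q_i}=\frac1{\tilde q}+\frac ik(\frac1q-\frac1{\tilde q})$.

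A derivative of $|w|^p$ of order at most $k$ is bounded by a sum of terms $|w|^{p-l}|\partial^{i_1}w|\cdots|\partial^{i_l}w|$ with $i_1+\dots+i_l\leqslant k$. By H\"older's inequality these terms lie in $L^r$, because $\frac1r=\frac1q+\frac{p-1}{\tilde q}$. Keeping track of the weights, we find
$$[\mathcal N(w)]^{k,r}_{a,b}\lesssim e^{2i-\kappa b-N(p-1)b}\big([w]^{k,q}_{a,b}\big)^p=e^{(1-m)b}e^a\big([w]^{k,q}_{a,b}\big)^p.$$
We sum in $a$, and argue in the same way for differences, with no derivatives. This gives
\begin{align}\label{nonlin}
\begin{split}
F_b^k(\mathcal N(w))&\lesssim e^{\kS b}Y_b^k(w)^p,\\
F_b^0(\mathcal N(w)-\mathcal N(\tilde w))&\lesssim e^{\kS b}\big(Y_b^k(w)+Y_b^k(\tilde w)\big)^{p-1}Y_b^0(w-\tilde w).
\end{split}
\end{align}

\emph{Step 3: reduction to zero data.} Since $|\cdot|^p\in\mathcal C^k$, formal differentiation of \eqref{red} determines $\partial_t^iv(1,\cdot)\in\mathcal C_0^{k+2-i}(B_R)$ for $i\leqslant k+2$, with norms $O(\eps)$. By \cite[Corollary 1.3.4]{Hor}, any such family is the family of time derivatives at $t=1$ of a function in $\mathcal C_0^{k+2}(\R^{1+n})$. We may take this function $\bar v$ supported in $(\frac12,\frac32)\times B_R$ and with norm $O(\eps)$. Then
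$$F_0\doteq1_{t\geqslant1}\big(t^{-\kappa}|\bar v|^p-P\bar v\big)$$
belongs to $\mathcal C_0^k(\R^{1+n})$, is supported in $\mathcal C$, and has norm $O(\eps)$.

Put $\bar w=e^{N\sigma}\bar v$ and $f_0=e^{(N+2)\sigma}F_0$. Let $\zeta_T=\zeta(t/T)$, where $\zeta$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. For $w$ supported in $\mathcal C$ define
$$\mathcal T(w)\doteq\mathcal E\big[f_0+\zeta_T\big(\mathcal N(\bar w+w)-\mathcal N(\bar w)\big)\big].$$
The bracket is supported in $\mathcal C$, and hence so is $\mathcal T(w)$. If $w=\mathcal T(w)$ for $t\leqslant2T$, then $v=\bar v+e^{-N\sigma}w$ solves \eqref{red} on $[1,T)$.

\emph{Step 4: the fixed point.} Choose $L=\ln T+O(1)$ so that every cell meeting $\{t\leqslant2T\}$ has $b\leqslant L$. For $l\in\{0,k\}$ set $\|w\|_l\doteq\sup_{b\leqslant L}Y_b^l(w)/\Lambda(b)$. We claim that, if $f$ is supported in $\mathcal C\cap\{t\leqslant2T\}$, then
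\begin{align}\label{claim}
F_b^l(f)\leqslant e^{\kS b}\Lambda(b)^p\ \text{ for all }b\quad\Longrightarrow\quad\|\mathcal Ef\|_l\lesssim S(L).
\end{align}
By \eqref{gain}, $\mathcal H(z)$ decays exponentially as $z\to-\infty$. For $z\geqslant0$ it equals $e^{\omega z}(1+z)^\iota$.

If $\omega<0$, then $\mathcal H\in\ell^1(\mathbb Z)$. So \eqref{frame} and Young's inequality give
$$\|\mathcal Ef\|_l\lesssim\Big(\sum_{0\leqslant b\leqslant L}e^{p\kS b}\Big)^{1/p}\lesssim S(L).$$
If $\omega\geqslant0$, then $\|\mathcal H\|_{\ell^p(z'\leqslant z)}\lesssim\Lambda(z)$ for $z\geqslant-3$. So \eqref{frame} and Minkowski's inequality give
$$\|\mathcal Ef\|_l\lesssim\sup_{b\leqslant L}\,(1+b)^{-\alpha}\sum_{0\leqslant b'\leqslant b+3}e^{\kF b'}\big(1+(b-b')_+\big)^\alpha(1+b')^{\alpha p}\lesssim S(L).$$
This proves \eqref{claim}. Since $f_0$ and $\bar w$ meet a bounded number of cells, we also have $\|\mathcal Ef_0\|_k+\|\bar w\|_k\leqslant C_1\eps$.

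On the ball $\|w\|_k\leqslant2C_1\eps$, estimates \eqref{nonlin} and \eqref{claim} now yield
$$\|\mathcal T(w)\|_k\leqslant C_1\eps+C\eps^pS(L),\qquad\|\mathcal T(w)-\mathcal T(\tilde w)\|_0\leqslant C\eps^{p-1}S(L)\|w-\tilde w\|_0.$$
By weak compactness the ball is complete for $\|\cdot\|_0$. So, if $c_0$ is small, $\mathcal T$ has a fixed point in it. The resulting solution lies in $L^{\tilde q}_{\rm loc}$ and is therefore strong.

Finally, since $\tilde q\geqslant p$, the integral of $t^{Np-n}|v|^p$ over the part of a cell with $1\leqslant t<T$ is $O\big(e^a([\bar w+w]^{k,q}_{a,b})^p\big)$. Summing in $a$ gives \eqref{small}.
\end{proof}

\section{Upper bound estimates for the lifespan}\label{secupper}

Let $v$ be a weak solution of \eqref{red} on $[1,T)$ with $T<\infty$, and let $L\doteq\lfloor\ln T\rfloor-2$. We assume $p\leqslant\pc$ and must show that $\eps^{p-1}S(L)\lesssim1$. We may suppose that $L$ is large. For integers $0\leqslant b\leqslant L$ put
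$$\mathcal C_b\doteq\mathcal C\cap\{e^b<t<e^{b+1}\},\qquad\mathrm d\mathfrak m_b\doteq e^{-nb}1_{\mathcal C_b}\mathrm dt\dd x,\qquad V\doteq t^N|v|,\qquad\eta_b\doteq\int V^p\dd\mathfrak m_b.$$
Let $\varrho\doteq t+R-|x|$, so that $\varrho\geqslant1$ on $\mathcal C$. For $f\geqslant0$ we have
\begin{align}\label{meas}
\int f(\varrho)\dd\mathfrak m_b\lesssim\int_1^{e^{b+1}+R}f(\varrho)\dd\varrho,\qquad\iint_{\mathcal C_b}t^{-\kappa-N}|v|^p\approx e^{(1-m)b}\eta_b.
\end{align}

\subsection{Iteration frame for $\eta_b$}

\begin{lemma}\label{univ}
We have $\eta_b\lesssim e^{-p'\kS b}$ for $1\leqslant b\leqslant L$.
\end{lemma}

\begin{proof}
Take $\phi=\chi(e^{-b}t)^{2p'}$ in \eqref{wf}, where $0\leqslant\chi\in\mathcal C_0^\infty(\frac12,e^2)$ and $\chi=1$ on $[1,e]$. Then $\mathcal D(\phi)=0$ and $|P\phi|\lesssim e^{-2b}\phi^{1/p}$. By H\"older's inequality, $I=\iint|v|^p\phi$ satisfies $e^{-\kappa b}I\lesssim e^{-2b}I^{1/p}e^{(n+1)b/p'}$. Therefore
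$$\eta_b\lesssim e^{(Np-n)b}I\lesssim e^{(Np+1+(\kappa-2)p')b}=e^{-p'\kS b}.\qedhere$$
\end{proof}

Let $\chi_b=\chi(e^{-b}t)$, where now $0\leqslant\chi\leqslant1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[e,\infty)$. If $\psi$ is smooth and $P\psi=0$, then \eqref{wf} with $\phi=\chi_b\psi$ gives
\begin{align}\label{test}
\Big|\eps\mathcal D(\psi)+\iint t^{-\kappa}|v|^p\psi\chi_b\Big|\lesssim\int V\,t^N\big(|\psi_t|+t^{-1}|\psi|\big)\dd\mathfrak m_b,\qquad1\leqslant b\leqslant L.
\end{align}
For $0<\lambda\leqslant1$ we use the solutions
$$\psi_\lambda\doteq\lambda^{n/2}\sqrt t\,K_\rho(\lambda t)\varphi(\lambda x),\qquad\varphi(x)\doteq\fint_{\mathbb S^{n-1}}e^{x\cdot\theta}\dd\theta\approx(1+|x|)^{-N}e^{|x|},$$
where $K_\rho$ is the modified Bessel function. It is real on $(0,\infty)$, and positive there if $\delta\geqslant0$. Its asymptotics at $0$ and $\infty$ \cite[Chapter 10]{NIST} give, on $\mathcal C$,
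\begin{align}\label{psi}
t^N\big(|\partial_t\psi_\lambda|+t^{-1}|\psi_\lambda|\big)\lesssim\begin{cases}\lambda e^{-\lambda\varrho/2},&\lambda t\geqslant1,\\ t^{-1}\mathcal K(\ln\frac1{\lambda t}),&\lambda t\leqslant1.\end{cases}
\end{align}
If $\delta\geqslant0$ and $\lambda t\leqslant1$, we also have $t^N\psi_\lambda\approx\mathcal K(\ln\frac1{\lambda t})$ on $\mathcal C$. In this section $\mathcal K$ and $\mathcal H$ are used only for nonnegative arguments, so they do not involve $\gamma$.

\begin{lemma}\label{lower}
Assume \eqref{sign}. There is $a_0\geqslant1$ such that, for $a_0\leqslant b\leqslant L$,
\begin{align}\label{rev}
\eta_b\gtrsim\sum_{a=a_0}^bH_a^p,\qquad H_a\doteq\eps\mathcal H(a)+\sum_{0\leqslant b'<a}\mathcal H(a-b')e^{\kS b'}\eta_{b'}.
\end{align}
In particular, $\eta_b\gtrsim\eps^p\Lambda(b)^p$.
\end{lemma}

\begin{proof}
As $\lambda\to0$ we have $\lambda K_\rho'(\lambda)/K_\rho(\lambda)\to-\rho$, and hence
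$$\frac{\mathcal D(\psi_\lambda)}{\lambda^{n/2}K_\rho(\lambda)}\to\int\big(v_1+(\rho-\tfrac12)v_0\big)\dd x>0.$$
So $\mathcal D(\psi_\lambda)\gtrsim\mathcal K(a)$ for $\lambda=e^{-a}$ and $a\geqslant a_0$. Let $a_0\leqslant a\leqslant b$. Since $\psi_\lambda>0$, estimates \eqref{meas}--\eqref{psi} give
$$H_a\lesssim\lambda^{1/p'}\int Ve^{-\lambda\varrho/2}\dd\mathfrak m_b.$$
By \eqref{meas}, $\int(\lambda\varrho)^{-1/2}e^{-\lambda\varrho/2}\dd\mathfrak m_b\lesssim\lambda^{-1}$. H\"older's inequality then yields
$$H_a^p\lesssim\int V^p(\lambda\varrho)^{\frac{p-1}2}e^{-\lambda\varrho/2}\dd\mathfrak m_b.$$
The sum of these weights over $\lambda=e^{-a}$ is bounded uniformly in $\varrho$, which proves \eqref{rev}. Keeping only $\eps\mathcal H(a)$ in $H_a$ gives the last assertion.
\end{proof}

\subsection{A lower bound without sign conditions}

\begin{lemma}\label{nosign}
In the setting of Theorem \ref{main}{\rm(ii)}, let $v$ be a strong solution and let $\eps$ be small. Then $\eta_b\gtrsim\eps^p$ for $1\leqslant b\leqslant L$.
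\end{lemma}

\begin{proof}
Let $\psi_{\lambda,\theta}=\sqrt t\,K_\rho(\lambda t)e^{\lambda x\cdot\theta}$. Suppose that $\mathcal D(\psi_{\lambda,\theta})=0$ for all $\lambda\in(0,1]$ and $\theta\in\mathbb S^{n-1}$. By analytic continuation the same holds for $\operatorname{Re}\lambda\geqslant0$, $\lambda\neq0$. For $y>0$, the choices $(iy,\theta)$ and $(-iy,-\theta)$ give two linear equations for the Fourier transforms of $v_0$ and $v_1$ at the point $-y\theta$. Up to sign, their determinant is the Wronskian of the independent solutions $\sqrt t\,K_\rho(\pm iyt)$, which is not zero. So $v_0=v_1=0$, a contradiction.

Thus $\mathcal D(\psi_{\lambda,\theta})\neq0$ for some $(\lambda,\theta)$. Averaging over a small cap around $\theta$, we get a fixed solution $\psi$ with $\mathcal D(\psi)\neq0$. Its spatial factor is $O(\varphi(\lambda x))$, so $t^N(|\psi|+|\psi_t|)\lesssim e^{-\lambda\varrho/2}$ on $\mathcal C$. By \eqref{test}, \eqref{meas} and H\"older's inequality,
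\begin{align}\label{dich}
\eps\lesssim\eta_b^{1/p}+\sum_{0\leqslant b'\leqslant L}e^{(\kS-\frac1p)b'}\eta_{b'}.
\end{align}
Define $L_-$ by $\eps^{p-1}S(L_-)=c_0$. By Proposition \ref{exist} and Lemma \ref{unique}, $\eta_{b'}\lesssim\eps^p$ for $b'\leqslant L_--1$. For larger $b'$ we use Lemma \ref{univ}. The sum in \eqref{dich} is then at most a constant times
$$\eps^p\sum_{0\leqslant b'\leqslant L_-}e^{(\kS-\frac1p)b'}+e^{-(\frac{\kS}{p-1}+\frac1p)L_-}.$$
If $\kS=0$, this is $O(\eps^p+e^{-L_-/p})$ with $L_-\approx\eps^{-p(p-1)}$. If $\kS>0$, then $e^{\kS L_-}\approx\eps^{1-p}$, and it is $O(\eps^p|\ln\eps|+\eps e^{-L_-/p})$. In both cases it is $o(\eps)$, and the claim follows from \eqref{dich}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{weak}}

In all the cases to be considered, Lemma \ref{lower} or Lemma \ref{nosign} gives
\begin{align}\label{first}
\eta_b\gtrsim\eps^p\Lambda(b)^p\qquad\text{for }a_0\leqslant b\leqslant L,
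\end{align}
where we take $a_0=1$ in the setting of Lemma \ref{nosign}.

\paragraph{The case $p<\pc$.} Combining \eqref{first} with Lemma \ref{univ} at $b=L$ gives $\eps^{p-1}\Lambda(L)^{p-1}e^{\kS L}\lesssim1$. This is the required bound $\eps^{p-1}S(L)\lesssim1$.

\paragraph{The case $\omega\geqslant0$, $\kF=0$.} Here $\kS=-(p-1)\omega$. The sequence
$$G_a\doteq e^{-\omega a}H_a=\eps(1+a)^\iota+\sum_{0\leqslant b<a}(1+a-b)^\iota e^{-p\omega b}\eta_b$$
is nondecreasing. Let $a_0\leqslant b\leqslant L$. By \eqref{rev} and Lemma \ref{univ}, $G_b^p\lesssim e^{-p\omega b}\eta_b\lesssim1$. If $\omega=0$, then \eqref{rev} gives the stronger bound $\eta_b\gtrsim\sum_{a=a_0}^bG_a^p$. Inserting these lower bounds into the formula for $G_{a'}$, we obtain
$$G_{a'}\gtrsim(a'-a)^JG_a^p\qquad\text{for }a_0\leqslant a<a'\leqslant L,$$
with $J=1+\iota$ if $\omega>0$ and $J=2+\iota$ if $\omega=0$. Lemma \ref{kato} on $[\lceil L/2\rceil,L]$ yields $(\eps L^\iota)^{p-1}L^J\lesssim1$. In both cases $J+\iota(p-1)=1+\alpha p$, as required.

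\paragraph{The case $\omega<0$, $\kS=0$.} Since $\beta>\frac1p$, the integral $\Psi\doteq\int_0^1\lambda^{-1-1/p}\psi_\lambda\dd\lambda$ converges and solves $P\Psi=0$. By \eqref{psi},
\begin{align}\label{Psi}
t^N\big(|\Psi_t|+t^{-1}|\Psi|\big)\lesssim\varrho^{-1/p'}\qquad\text{on }\mathcal C.
\end{align}
We claim that $\Psi\gtrsim t^{1/p-N}$ for $t\geqslant t_1$, with $t_1$ large, also when $\delta<0$. Write $\varphi(x)=\sum_ic_i|x|^{2i}$, where all $c_i>0$, and let $z_i=\frac n2-\frac1p+2i>\operatorname{Re}\rho$. Then
$$\Psi=t^{\frac1p-N}\sum_{i\geqslant0}c_i\Big(\frac{|x|}t\Big)^{2i}M_i(t),\qquad M_i(t)\doteq\int_0^ty^{z_i-1}K_\rho(y)\dd y.$$
Choose $y_0\geqslant1$ such that $K_\rho>0$ on $[y_0,\infty)$. Each $M_i$ increases on this half-line, and $M_i(y_0+1)>0$ for all large $i$. For the remaining finitely many $i$ we use
$$M_i(\infty)=2^{z_i-2}\,\Gamma\big(\tfrac{z_i-\rho}2\big)\Gamma\big(\tfrac{z_i+\rho}2\big)>0,$$
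see \cite[(10.43.19)]{NIST}. So for $t\geqslant t_1$ all $M_i(t)$ are positive and $M_0(t)\gtrsim1$, which proves the claim.

Fix an integer $b_1\geqslant\max\{a_0,\ln t_1\}$ and apply \eqref{test} to $\Psi$. The part of the nonlinear term with $t\leqslant e^{b_1}$ is nonnegative if $\delta\geqslant0$. In the setting of Lemma \ref{nosign} it is $O(\eps^p)$ by \eqref{small}. Using \eqref{meas}, \eqref{Psi} and H\"older's inequality, we get
$$\sum_{b_1\leqslant b'<b}\eta_{b'}\leqslant C\eps+Cb^{1/p'}\eta_b^{1/p},\qquad b_1<b\leqslant L.$$
We may assume that $L\geqslant C'\eps^{1-p}$ with $C'$ large, since otherwise $L\lesssim\eps^{-p(p-1)}$ already. For $b\geqslant L/2$, the term $C\eps$ can then be absorbed in the left side by \eqref{first}.

Put $G_b\doteq L^{-1}\sum_{b_1\leqslant b'<b}\eta_{b'}$. For $L/2\leqslant b\leqslant L$ we have shown that $G_{b+1}-G_b=L^{-1}\eta_b\gtrsim G_b^p$. Also $\eps^p\lesssim G_b\lesssim1$, by \eqref{first} and Lemma \ref{univ}. Lemma \ref{kato} with $J=1$ gives $L\lesssim\eps^{-p(p-1)}$. This completes the proof of Theorems \ref{main} and \ref{weak}.\qed

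\section{Nonexistence of local solutions in high dimensions}\label{seccounter}

Let $p$ and $n$ be as in Theorem \ref{counter}. The assumption on $n$ reads
\begin{align}\label{dim}
N>p+2+\tfrac2{p-1}.
\end{align}
If $v_0$ changes sign across a sphere, then $|v|^p$ emits an incoming wave with a singularity of order $p+2$. Under \eqref{dim}, this wave blows up before it reaches the center. In this section we write $r=|x|$ and $s=t-1$.

\begin{lemma}\label{focus}
There is $r_0>0$ with the following property. Let $0<r_*\leqslant r_0$ and $0<\epsilon\leqslant1$. If the data in \eqref{red} equal $\epsilon(r_*^2-|x|^2,1)$ on $B_{2r_*}$, then there is no strong solution on $[1,1+r_*)$.
\end{lemma}

\begin{proof}
Let $v^+$ be the smooth radial solution of the polynomial equation $Pv^+=t^{-\kappa}(v^+)^p$ with data $\epsilon\chi(x)(r_*^2-|x|^2,1)$. Here $\chi\in\mathcal C_0^\infty$ is a fixed radial function equal to $1$ on $B_1$. By the classical local theory, $v^+/\epsilon$ exists and is bounded in $\mathcal C^2$ on a fixed time interval, uniformly in $\epsilon,r_*\leqslant1$. So, if $r_0$ is small, Taylor's formula gives
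\begin{align}\label{taylor}
\big|\epsilon^{-1}v^+-(r_*^2-r^2+s)\big|\leqslant\tfrac s2\quad\text{and}\quad|v^+|\leqslant1\qquad\text{for }s+r\leqslant2r_*.
\end{align}

Suppose that a strong solution $v$ exists. In the cone $s+r\leqslant r_*$ we have $v^+\geqslant0$, so $v^+$ solves \eqref{red} there. By Lemma \ref{unique}, $v=v^+$ in this cone, and $v$ is radial for $s+r<2r_*$. Put $w=v-v^+$ and $V=r^Nw$. Since $p$ is odd and $|v^+|\leqslant1$, there is a constant $C_2$ such that
$$|v^++w|^p-(v^+)^p+C_2|w|\geqslant2(v^+)_-^p+\tfrac12|w|^p.$$
Let $G$ be the left side multiplied by $r^Nt^{-\kappa}$. For $r>0$ and $s+r<2r_*$, the function $V$ has zero data and satisfies
$$V_{ss}-V_{rr}=G-UV,\qquad U\doteq\frac{N(N-1)}{r^2}+\frac{\frac14-\rho^2}{t^2}+C_2t^{-\kappa}\operatorname{sgn}V.$$
Here $|U|\lesssim r^{-2}$ and
\begin{align}\label{G}
G\gtrsim r^N(v^+)_-^p+r^{-N(p-1)}|V|^p.
\end{align}

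We use the null coordinates $a=r+s-r_*$ and $b=r-s+r_*$, so that $r=\frac{a+b}2$ and $V=0$ for $a<0$. Let $K\geqslant2$ be large and $0<\varrho\leqslant\frac{r_*}{K+1}$. Consider the compact set
$$\Omega\doteq\{0\leqslant a\leqslant\varrho,\ b\geqslant K\varrho,\ s\geqslant0\},$$
on which $r>0$, $s<r_*$ and $s+r<2r_*$. On $\Omega$, d'Alembert's formula reads
$$V=\mathcal I(G-UV),\qquad\mathcal If(a,b)\doteq\frac14\iint_{\Omega\cap\{a'\leqslant a,\ b'\geqslant b\}}f\dd a'\dd b'.$$
The integrand is in $L^1(\Omega)$, so $V$ is bounded on $\Omega$. Since $r\geqslant b/2$, we have $\mathcal I|U|\lesssim1/K$. We fix $K$, independently of $\varrho$, so that $\mathcal I|U|\leqslant\frac13$.

Given a point of $\Omega$, let $M$ be the supremum of $|V|$ over its domain of integration. As $G\geqslant0$, the function $\mathcal IG$ attains its maximum over that domain at the given point. Hence $M\leqslant\mathcal IG+\frac M3$, and therefore
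\begin{align}\label{pos}
V\geqslant\mathcal IG-\tfrac M3\geqslant\tfrac12\mathcal IG\qquad\text{on }\Omega.
\end{align}

Now let $\frac\varrho2\leqslant a\leqslant\varrho$ and $K\varrho\leqslant b\leqslant(K+1)\varrho$. The domain of integration of such a point contains the set
$$\big\{\tfrac\varrho8\leqslant r-r_*\leqslant\tfrac\varrho4,\ \ 0\leqslant s\leqslant\tfrac{r_*\varrho}{16}\big\}.$$
On this set $v^+\leqslant-\epsilon r_*\varrho/8$ by \eqref{taylor}. From \eqref{G} and \eqref{pos} we deduce
$$V(a,b)\geqslant c_1\varrho^{p+2}+c_2\varrho^{-N(p-1)}\int_{\varrho/2}^a\int_b^{(K+1)\varrho}V^p\dd b'\dd a',$$
with $c_1,c_2>0$ independent of $\varrho$. After an affine change of variables, we have a bounded positive function on $[0,1]^2$ such that
$$V(y,z)\geqslant M_0+c\int_0^y\!\!\int_0^zV^p,\qquad cM_0^{p-1}=\tfrac12c_2c_1^{p-1}\varrho^{\,2+(p-1)(p+2-N)}.$$
By \eqref{dim}, $cM_0^{p-1}\to\infty$ as $\varrho\to0$.

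Put $y_0=0$ and $y_{i+1}=y_i+\big(2c^{-1}(2^iM_0)^{1-p}\big)^{1/2}$. For small $\varrho$, all $y_i$ are less than $\frac12$. By induction, $V\geqslant2^iM_0$ on $[y_i,1]^2$ for every $i$. This contradicts the boundedness of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose disjoint balls with centers $x_i$ and radii $3r_i$ in a bounded set, where $r_i\leqslant r_0$ and $r_i\to0$. Let $\chi_i$ be a cutoff supported in the $i$-th ball and equal to $1$ for $|x-x_i|\leqslant2r_i$. Set
$$(v_0,v_1)\doteq\sum_i\epsilon_i\chi_i(x)\big(r_i^2-|x-x_i|^2,\,1\big),$$
where $\epsilon_i>0$ tends to zero so fast that the series converges in $\mathcal C_0^\infty$. Given $\eps>0$ and $T>1$, choose $i$ with $\eps\epsilon_i\leqslant1$ and $1+r_i<T$. Lemma \ref{focus}, translated to $x_i$, excludes a strong solution on $[1,T)$.
\end{proof}

\section{Concluding remarks and open problems}

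Theorem \ref{main} and Remark \ref{remH} identify $\pc$ as the critical exponent of \eqref{EPDT} for all $\ell>-1$ when $n\leqslant6$, and in all dimensions when $\ell\geqslant0$. The only exception is the case $n=1$, $\delta<0$, $p\leqslant2$, where we prove the existence statements but no upper bound.

By Theorem \ref{counter}, condition \eqref{H} cannot simply be dropped. We do not claim that it is optimal. For $n\geqslant7$ it leaves out some powers between $\frac{n+3}{n-1}$ and $\frac n2$, and for $\ell<0$ these may include $\pc$. The exact set of pairs $(n,p)$ for which smooth small data have strong solutions is not known, even for the classical wave equation. Theorem \ref{counter} does not exclude weak solutions outside $L^{q_*}_{\rm loc}$, and its proof uses that $p$ is an odd integer.

Finally, we have not determined the lifespan in case (iii) when the integral in \eqref{sign} is zero or negative. The results of \cite{IKTW} show that it can be longer when this integral vanishes.

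\end{document}
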